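\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{physics}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}

\begin{document}

\title{Sharp dimension-free bounds for assisted quantum teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A third party (the ``Bank'') who shares a pure state with Alice and Bob can repair their imperfect teleportation link by measuring its share or by handing that share to one of them. Kumar and Iyer showed that these roles differ for three-qubit W states and left general resources as a minimax problem. We bound the minimax value for all pure resources, independently of dimension, and determine its worst case at both ends of the entanglement scale. Let $s$ be the largest eigenvalue occurring in Alice's or Bob's marginal of the resource. The Bank can always keep the largest squared Schmidt coefficient of \emph{every} branch at or below $(6/\pi)s\ln(1+2/s)$, and as $s\to0$ the worst case is $s[\ln(1/s)+O(\ln\ln(1/s))]$. A marginal min-entropy $h$ therefore guarantees $h-\log_2h+O(1)$ exact Bell pairs, and in general no more. This removes the dimension dependence from Vrana's one-shot bound and gives a matching converse for a measuring Bank. For $s\ge5/6$ the worst case is exactly $\frac12(1+\sqrt{1-4(1-s)^2})$: no resource of any dimension is worse than a three-qubit W state. This extremality fails for $1/2<s<2/3$.
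\end{abstract}

\maketitle

\section{Introduction}

Teleporting a qubit without error takes a Bell pair \cite{bennett}. If Alice and Bob hold only
\begin{equation}
\ket{\psi(\theta)}_{AB}=\cos\theta\ket{00}+\sin\theta\ket{11}
\end{equation}
with $0\le\theta<\pi/4$, local operations and classical communication (LOCC) cannot produce one with certainty \cite{nielsen}. Kumar and Iyer \cite{kumar} studied how a network node, the Bank, can make up the deficit with a tripartite state $\ket{\Omega}_{A'B'K}$ of which it keeps the register $K$. For the resource
\begin{equation}\label{eq:W}
\ket{W}=\alpha\ket{001}+\beta\ket{010}+\gamma\ket{100}
\end{equation}
they found that measuring $K$ repairs the link when
\begin{equation}\label{eq:KI}
4\beta^2\gamma^2\ge1-\tan^4\theta ,
\end{equation}
and that sending $K$ to Alice succeeds on a larger set of parameters. For other resources they expressed feasibility as a minimax problem, and they asked how the separation between the two roles behaves for larger Banks.

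We answer the quantitative form of this question: how much can be lost, for any pure resource in any dimension, when the Bank measures instead of transferring? Let $\rho=\Tr_K\ket{\Omega}\!\bra{\Omega}$. Transfer is governed by the largest eigenvalues of the marginals of $\rho$, and we set
\begin{equation}
s(\Omega)=\max\{\|\rho_{A'}\|,\|\rho_{B'}\|\}.
\end{equation}
Measurement is governed by
\begin{equation}\label{eq:nu}
\nu(\Omega)=\min_{\rho=\sum_m p_m\ket{\phi_m}\!\bra{\phi_m}}\ \max_m\lambda_{\max}(\phi_m),
\end{equation}
where $\lambda_{\max}$ is the largest squared Schmidt coefficient. The minimax quantity of Ref.~\cite{kumar} is $\mu_*=\nu\cos^2\theta$. The largest possible separation is thus described by one function,
\begin{equation}
f(s)=\sup\{\nu(\Omega):s(\Omega)\le s\},\qquad 0<s\le1,
\end{equation}
where the three registers may have any finite dimensions. We determine $f$ asymptotically for small $s$ and exactly for $s\ge5/6$.

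\paragraph{Relation to assisted distillation.}
The quantity $\nu$ is a worst-branch version of the entanglement of assistance \cite{divincenzo}. Optimizations of this kind describe one-shot assisted distillation \cite{buscemi,regula2019}, whereas with many copies and vanishing error the rate is the smaller marginal entropy \cite{smolin}. When $A'$ and $B'$ are qubits, Gour, Meyer and Sanders \cite{gms} solved the deterministic problem through the concurrence of assistance. Their result covers Eq.~\eqref{eq:KI} but not larger registers. References~\cite{pollock,li} concern entanglement averaged over branches, for three qubits and for qudits respectively. In the analogous problem for coherence, the marginal bound is attained up to dimension three and can fail from dimension four on \cite{regula2018}.

The closest general result that we know of is due to Vrana \cite[Theorem 3.8]{vrana}. With $h=-\log_2s(\Omega)$, a measurement on $K$ yields with certainty, up to integer rounding,
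\begin{equation}\label{eq:vrana}
h-\log_2\bigl[4\ln\bigl(2d_K^4(d_{A'}+d_{B'})\bigr)\bigr]
\end{equation}
Bell pairs, where $d_{A'},d_{B'},d_K$ are the register dimensions. This settles the many-copy deterministic rate. However, the correction diverges with the dimensions at fixed $h$, so it gives no bound on $f$. Nor does it tell us whether a growing correction is needed.

\paragraph{Relation to earlier methods.}
Diagonalizing a quadratic form and then randomizing signs is a rounding method of Nemirovski, Roos and Terlaky \cite{nrt}, who also showed that a logarithmic loss is unavoidable in their setting. Nemirovski \cite{nemirovski} and So \cite{so} applied it to operator-norm constraints, with a loss that depends on the dimension. We combine it with noncommutative Khintchine moments \cite{ht,buchholz}, replacing the dimension by a trace as in intrinsic-dimension concentration bounds \cite{tropp2015}. The exact result uses two-copy expressions for the concurrence \cite{mintert}, the analysis of quadratic forms on a Bloch ball \cite{osborne}, and rank reduction \cite{pataki}.

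\subsection*{Operational models}
We adopt the two models of Ref.~\cite{kumar}. In the \emph{Bank-measures model} the Bank measures $K$ and announces the result, after which Alice and Bob use LOCC. In the \emph{transfer model} one of them receives $K$ before they use LOCC. We consider both directions of transfer, since a Bank that is entangled with Bob alone can help by transferring to Alice but is useless when it measures.

We allow any pure link, with largest squared Schmidt coefficient $c$, and any target $\ket{\Phi_D}=D^{-1/2}\sum_{i=1}^D\ket{ii}$. Local ancillas are free. \emph{Restoration} means producing $\ket{\Phi_D}$ exactly and with probability one. The setting of Ref.~\cite{kumar} is $c=\cos^2\theta$ and $D=2$.

\subsection*{Contributions}
\begin{enumerate}
\item We prove $f(s)\le(6/\pi)s\ln(1+2/s)$ and $f(s)\le\sqrt{2s}$ (Theorem~\ref{thm:upper}). The first bound improves on Eq.~\eqref{eq:vrana} for every resource. By the second, three bits of min-entropy in each marginal repair every qubit link.
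\item We construct GHZ-type resources for which the logarithm is necessary, and obtain $f(s)\sim s\ln(1/s)$ as $s\to0$ (Theorem~\ref{thm:sharp}). Transfer can therefore outperform measurement by arbitrarily many Bell pairs.
\item We show that W states are exactly the worst resources in all dimensions for $s\ge5/6$ (Theorem~\ref{thm:W}). In this range Eq.~\eqref{eq:KI} becomes an optimal sufficient condition for \emph{every} pure resource.
\item We show that the constant $5/6$ cannot be lowered below $2/3$ (Proposition~\ref{prop:qutrit}).
\end{enumerate}

\section{Background: Restoration as a decomposition problem}

We identify a vector $\ket{X}=\sum_{ij}X_{ij}\ket{i}_{A'}\ket{j}_{B'}$ with the matrix $X$, and write $\|X\|$ and $\|X\|_2$ for its operator and Hilbert--Schmidt norms. A unit vector has $\lambda_{\max}(X)=\|X\|^2$. If $\rho=\sum_k\ket{X_k}\!\bra{X_k}$, then
\begin{equation}\label{eq:marginals}
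\sum_kX_kX_k^\dagger=\rho_{A'},\qquad\sum_kX_k^\dagger X_k=\rho_{B'}^T .
\end{equation}
By Carath\'eodory's theorem, $(\operatorname{rank}\rho)^2$ terms suffice in Eq.~\eqref{eq:nu}, and the minimum is attained by compactness. Convexity of the norm gives $\nu(\Omega)\ge s(\Omega)$. The following criteria are standard; for $D=2$ they appear in Ref.~\cite{kumar}.

\begin{lemma}[Feasibility criteria]\label{lem:criteria}
Restoration is possible in the Bank-measures model if and only if $c\,\nu(\Omega)\le1/D$. It is possible for both directions of transfer if and only if $c\,s(\Omega)\le1/D$.
\end{lemma}

\begin{proof}
By Nielsen's theorem \cite{nielsen}, a pure state can be converted to $\ket{\Phi_D}$ exactly when $\lambda_{\max}\le1/D$. After transfer to Alice or to Bob, $\lambda_{\max}$ equals $c\|\rho_{B'}\|$ or $c\|\rho_{A'}\|$, respectively.

A successful measurement may be refined to a rank-one measurement, because a channel that maps a mixture to a pure state maps each component to that state. Rank-one measurements on $K$ produce precisely the pure-state decompositions of $\rho$ \cite{hjw}. In branch $m$, the joint state has $\lambda_{\max}=c\,\lambda_{\max}(\phi_m)$.
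\end{proof}

\section{General Bank Resources}

A random measurement makes most branches good, but restoration requires all of them to be good. We therefore pass to the dual problem. If no measurement works, then a whole family of superpositions must be weakly entangled, and this can be ruled out by averaging.

\subsection{A witness for infeasibility}

\begin{lemma}[Diagonal witness]\label{lem:witness}
Let $0<\mu<\nu(\Omega)$. There are a decomposition $\rho=\sum_k\ket{X_k}\!\bra{X_k}$ and real numbers $\ell_k$ with $\sum_k\ell_k=0$ such that every $X=\sum_kw_kX_k$ obeys
\begin{equation}\label{eq:witness}
\sum_k\ell_k|w_k|^2\le0\quad\Longrightarrow\quad\|X\|^2\ge\mu\|X\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The pure states with $\lambda_{\max}\le\mu$ form a compact set whose convex hull does not contain $\rho$. Separate $\rho$ strictly from this hull and subtract a multiple of the identity. This gives a Hermitian $H$ with $\Tr H\rho=0$ and $\bra{\phi}H\ket{\phi}>0$ for every $\phi$ in the set. (If the set is empty, take $H=0$.)

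Let $\{\ket{e_k}\}$ be an orthonormal basis of the support of $\rho$ that diagonalizes $\rho^{1/2}H\rho^{1/2}$, with eigenvalues $\ell_k$. The vectors $\ket{X_k}=\rho^{1/2}\ket{e_k}$ decompose $\rho$. Moreover $\sum_k\ell_k=\Tr H\rho=0$ and $\bra{X}H\ket{X}=\sum_k\ell_k|w_k|^2$. If this number is nonpositive and $X\ne0$, then $X/\|X\|_2$ lies outside the set.
\end{proof}

\subsection{Dimension-free guarantees}

We test the witness with independent standard complex Gaussians $g_k=\sqrt{\xi_k}\,z_k$. Here the $\xi_k$ are exponential with mean one, the $z_k$ are uniform phases, and all are independent. Put
\begin{equation}
G=\sum_kg_kX_k,\qquad Z=\sum_kz_kX_k .
\end{equation}
If $s(\Omega)\le s$, then for every integer $p\ge1$ (Appendix~\ref{app:moments}),
\begin{equation}\label{eq:moments}
\Ex\|G\|^{2p}\le\Ex\Tr\bigl[(GG^\dagger)^p\bigr]\le p!\,s^{p-1}.
\end{equation}

\begin{theorem}[Dimension-free restoration]\label{thm:upper}
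For every $s\in(0,1]$ and every integer $p\ge2$,
\begin{align}
f(s)&\le\sqrt{2s},\label{eq:up1}\\
f(s)&\le\frac6\pi\,s\ln\Bigl(1+\frac2s\Bigr),\label{eq:up2}\\
f(s)^p&\le4e^3p^2\,p!\,s^{p-1}.\label{eq:up3}
\end{align}
\end{theorem}

\begin{proof}
Let $s(\Omega)\le s$ and $0<\mu<\nu(\Omega)$, and take $X_k,\ell_k$ from Lemma~\ref{lem:witness}. It suffices to prove each bound with $\mu$ in place of $f(s)$. Since $\sum_k\ell_k|z_k|^2=0$, every realization of $Z$ satisfies $\|Z\|^2\ge\mu\|Z\|_2^2$. Also $\Ex\|Z\|_2^2=\Tr\rho=1$.

\emph{Proof of Eq.~\eqref{eq:up1}.} The average of $z_i\bar z_jz_k\bar z_l$ is one if $(i,k)=(j,l)$ or $(i,k)=(l,j)$, and zero otherwise. By Eq.~\eqref{eq:marginals},
\begin{equation}
\begin{aligned}
\Ex\Tr\bigl[(ZZ^\dagger)^2\bigr]&=\Tr\rho_{A'}^2+\Tr\rho_{B'}^2\\
&\quad-\sum_k\Tr\bigl[(X_kX_k^\dagger)^2\bigr]\le2s .
\end{aligned}
\end{equation}
Hence $\mu^2\le\mu^2\,\Ex\|Z\|_2^4\le\Ex\|Z\|^4\le2s$.

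\emph{Proof of Eq.~\eqref{eq:up2}.} Averaging $G$ over the $\xi_k$ gives $(\sqrt\pi/2)Z$. Jensen's inequality therefore yields
\begin{equation}
\mu\le\Ex\|Z\|^2\le\frac4\pi\,\Ex\|G\|^2 .
\end{equation}
By Eq.~\eqref{eq:moments},
\begin{equation}
\Ex\,e^{2\|G\|^2/(3s)}\le1+\frac1s\sum_{j\ge1}\Bigl(\frac23\Bigr)^j=1+\frac2s .
\end{equation}
Another use of Jensen's inequality gives $\Ex\|G\|^2\le\frac32s\ln(1+2/s)$, and the bound follows.

\emph{Proof of Eq.~\eqref{eq:up3}.} Let $U=\sum_k\|X_k\|_2^2\,\xi_k$ and $V=\sum_k\ell_k\xi_k$. On the event $V\le0$ we have $\|G\|^2\ge\mu\|G\|_2^2$. For fixed $\xi_k$, the phase average of $\|G\|_2^2$ is $U$, so that of $\|G\|_2^{2p}$ is at least $U^p$. Thus
\begin{equation}
\mu^p\,\Ex\bigl[U^p\mathbf 1_{V\le0}\bigr]\le\Ex\|G\|^{2p}\le p!\,s^{p-1}.
\end{equation}
The expectation on the left is at least $1/(4e^3p^2)$ by Lemma~\ref{lem:logconcave} in Appendix~\ref{app:logconcave}.
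\end{proof}

\section{GHZ-Type States: Unbounded Separation}

For $\alpha\ket{000}+\beta\ket{111}$, the two roles of the Bank are equivalent \cite{kumar}. This changes for many levels if the Bank's states are not orthogonal. Consider
\begin{equation}\label{eq:ghz}
\ket{\Omega_d}=\frac1{\sqrt d}\sum_{i=1}^d\ket{i}_{A'}\ket{i}_{B'}\ket{\kappa_i}_K
\end{equation}
with unit vectors $\kappa_i\in\mathbb C^n$. Both marginals equal $\Id/d$, so $s(\Omega_d)=1/d$. If the $\kappa_i$ cover the sphere well, every measurement direction has an unusually large overlap with one of them, and this overlap appears as a large Schmidt coefficient.

\begin{proposition}[Logarithmic loss]\label{prop:ghz}
For every sufficiently large $d$ there is a state of the form \eqref{eq:ghz}, with $n=\lceil(\ln d)^2\rceil$, such that
\begin{equation}
\nu(\Omega_d)\ge\frac{\ln d-3\ln\ln d-2}{d}.
\end{equation}
\end{proposition}

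\begin{proof}
Put $L=\ln d$ and $\delta=(L-3\ln L)/n$. For large $d$ we have $n^{-2}\le\delta\le1/2$ and $n\delta^2\le1$. Draw the $\kappa_i$ independently and uniformly. For a fixed unit vector $u$, the event $|\langle u,\kappa_i\rangle|^2\ge\delta$ has probability $(1-\delta)^{n-1}$. Since $\ln(1-\delta)\ge-\delta-\delta^2$,
\begin{equation}
d(1-\delta)^{n-1}\ge e^{L-n\delta-n\delta^2}\ge L^3/e .
\end{equation}
The unit sphere of $\mathbb C^n$ has a $(1/n)$-net of at most $(3n)^{2n}$ points. The probability that some net point has squared overlap below $\delta$ with every $\kappa_i$ is at most $e^{2n\ln(3n)-L^3/e}$, which is less than one for large $d$. We can therefore fix the $\kappa_i$ so that every unit vector $v$ satisfies
\begin{equation}\label{eq:cover}
\max_i|\langle v,\kappa_i\rangle|^2\ge\Bigl(\sqrt\delta-\frac1n\Bigr)^2\ge\frac{n\delta-2}{n}.
\end{equation}

Let $\{w_m\ket{v_m}\!\bra{v_m}\}$ be any rank-one measurement on $K$, with $w_m>0$ and unit vectors $v_m$. Put $S_m=\sum_i|\langle v_m,\kappa_i\rangle|^2$, which is positive by Eq.~\eqref{eq:cover}. Branch $m$ then occurs with positive probability and has squared Schmidt coefficients $|\langle v_m,\kappa_i\rangle|^2/S_m$. Completeness gives $\sum_mw_m=n$ and $\sum_mw_mS_m=d$, so some $m$ has $S_m\le d/n$. In that branch $\lambda_{\max}\ge(n\delta-2)/d$.
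\end{proof}

\begin{theorem}[Worst case for strong resources]\label{thm:sharp}
As $s\to0$, with $L=\ln(1/s)$,
\begin{equation}
L-3\ln L-O(1)\le\frac{f(s)}s\le L+\tfrac52\ln L+O(1).
\end{equation}
\end{theorem}

\begin{proof}
For the lower bound, apply Proposition~\ref{prop:ghz} with $d=\lceil1/s\rceil$. Then $s(1-s)\le1/d\le s$, and $sL\to0$. For the upper bound, take $p=\lceil L\rceil$ in Eq.~\eqref{eq:up3}. From $p!\le e\sqrt p\,(p/e)^p$ and $1/s\le e^p$ we obtain
\begin{equation}
\frac{f(s)}{s}\le p\,\bigl(4e^4p^{5/2}\bigr)^{1/p}=p+\tfrac52\ln p+O(1).\qedhere
\end{equation}
\end{proof}

\section{W-Class States: The Exact Worst Case}

The preceding bounds say nothing when $s$ is close to one, which is the relevant regime for repairing a slightly imperfect link. Here we find the worst case exactly. Define the decreasing function
\begin{equation}
\omega(q)=\tfrac12\bigl(1+\sqrt{1-4q}\bigr),\qquad0\le q\le\tfrac14 .
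\end{equation}
It is the larger eigenvalue of a Hermitian $2\times2$ matrix with trace one and determinant $q$.

\subsection{Two bounds valid in all dimensions}

For a projector $\Pi$ on $A'$, let $\Pi^\perp=\Id-\Pi$ and
\begin{equation}\label{eq:q}
q_\Pi(X)=\|\Pi X\|_2^2\,\|\Pi^\perp X\|_2^2-\|\Pi XX^\dagger\Pi^\perp\|_2^2 .
\end{equation}
In a basis adapted to $\Pi$, Lagrange's identity shows that $q_\Pi(X)$ is the sum of the squared moduli of the $2\times2$ minors of $X$ with one row in $\Pi$ and one in $\Pi^\perp$. Every unit vector $X$ satisfies
\begin{equation}\label{eq:qbound}
\lambda_{\max}(X)\le\omega\bigl(q_\Pi(X)\bigr).
\end{equation}
To see this, put $T=\|\Pi X\|_2^2$ and $C=\|\Pi XX^\dagger\Pi^\perp\|_2$. For a unit vector $y$ with $y_1=\|\Pi y\|$ and $y_2=\|\Pi^\perp y\|$,
\begin{equation}
\bra{y}XX^\dagger\ket{y}\le Ty_1^2+2Cy_1y_2+(1-T)y_2^2 .
\end{equation}
The form on the right has trace one and determinant $q_\Pi(X)$.

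The next lemma controls a quartic function such as $q_\Pi$ in all branches at once.

\begin{lemma}[Quartic decomposition]\label{lem:quartic}
Let $R\ge0$ act on two copies of a finite-dimensional space, with $RF=R$ for the swap $F$. Put $Q(\rho)=\Tr[R(\rho\otimes\rho)]$. Every state $\rho$ is a mixture of pure states $\phi$ with $Q(\phi)\ge Q(\rho)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the compact set of states $\sigma$ with $Q(\sigma)\ge Q(\rho)$. Its convex hull contains $\rho$, and the extreme points of the hull lie in $\mathcal S$. It suffices to show that no mixed $\sigma\in\mathcal S$ is extreme.

Fix a two-dimensional subspace of the support of $\sigma$. The traceless Hermitian operators $\Delta$ on this subspace form a three-dimensional real space, so those with $\Tr[R(\sigma\otimes\Delta)]=0$ contain a plane. That plane is orthogonal to a Bloch axis. Hence, for some orthonormal $x,y$, it consists of the operators
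\begin{equation}
\Delta_\zeta=\zeta\ket{x}\!\bra{y}+\bar\zeta\ket{y}\!\bra{x},\qquad\zeta\in\mathbb C .
\end{equation}
Since $RF=FR=R$, the average of $Q(\Delta_\zeta)$ over $|\zeta|=1$ is $2\bra{x,y}R\ket{x,y}\ge0$. Choose a phase $\zeta$ with $Q(\Delta_\zeta)\ge0$. For small $\epsilon>0$, both $\sigma\pm\epsilon\Delta_\zeta$ are states, and
\begin{equation}
Q(\sigma\pm\epsilon\Delta_\zeta)=Q(\sigma)+\epsilon^2Q(\Delta_\zeta)\ge Q(\rho).
\end{equation}
Thus $\sigma$ is the midpoint of two distinct elements of $\mathcal S$.
\end{proof}

We first apply this lemma directly.

\begin{lemma}[Projector bound]\label{lem:projector}
Let $\Pi$ commute with $\rho_{A'}$. Put $T=\Tr\Pi\rho_{A'}$, $\sigma=\Tr_{A'}[(\Pi\otimes\Id)\rho]$ and $\sigma'=\rho_{B'}-\sigma$. Then
\begin{equation}
\nu(\Omega)\le\omega\Bigl(\tfrac12\bigl[T(1-T)-\Tr\sigma\sigma'\bigr]\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
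Let $F_{A'}$ and $F_{B'}$ swap the two copies of each register, and take
\begin{equation}
R=\tfrac14(\Pi\otimes\Pi^\perp+\Pi^\perp\otimes\Pi)(\Id-F_{A'})(\Id-F_{B'}),
\end{equation}
where the first factor acts on the two copies of $A'$. This is a product of commuting projectors, and $RF_{A'}F_{B'}=R$. Expanding gives
\begin{equation}
\begin{aligned}
2Q(\rho)&=T(1-T)-\|\Pi\rho_{A'}\Pi^\perp\|_2^2-\Tr\sigma\sigma'\\
&\quad+\|(\Pi\otimes\Id)\rho(\Pi^\perp\otimes\Id)\|_2^2 .
\end{aligned}
\end{equation}
The second term vanishes by assumption, so $2Q(\rho)\ge T(1-T)-\Tr\sigma\sigma'\ge0$. On a vector $\ket{X}\ket{X}$ the two swaps act identically, which gives $Q(\ket{X}\!\bra{X})=q_\Pi(X)$. Now use Lemma~\ref{lem:quartic} and Eq.~\eqref{eq:qbound}.
\end{proof}

To obtain a bound that is exact for W states, we reduce $\rho$ to rank two before using Lemma~\ref{lem:quartic}. Choose local bases in which $\ket{00}$ maximizes $\bra{ab}\rho\ket{ab}$ over product unit vectors. Split off the zeroth row and column of each matrix,
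\begin{equation}
X=\begin{pmatrix}z&u^T\\v&M\end{pmatrix}\equiv(z,u,v,M).
\end{equation}
Let $p_{00},p_{01},p_{10},p_{11}$ be the weights of $\rho$ on the blocks $z,u,v,M$. They sum to one, and $p_{00}>0$ is the largest product overlap of $\rho$.

\begin{lemma}[Product-overlap bound]\label{lem:overlap}
In these bases, $\nu(\Omega)\le\omega(J)$ with
\begin{equation}
J=p_{01}p_{10}+\tfrac12p_{00}p_{11}.
\end{equation}
\end{lemma}

\begin{proof}
By maximality, $\ket{0}_{A'}$ is a top eigenvector of ${}_{B'}\!\bra{0}\rho\ket{0}_{B'}$. Hence $\bra{i0}\rho\ket{00}=0$ for $i\ne0$, and likewise $\bra{0j}\rho\ket{00}=0$ for $j\ne0$. The vector $\ket{E}=\rho\ket{00}/\sqrt{p_{00}}$ therefore has the form $(\sqrt{p_{00}},0,0,M_0)$. The operator $\Sigma=\rho-\ket{E}\!\bra{E}$ is positive semidefinite by the Cauchy--Schwarz inequality, and it annihilates $\ket{00}$.

Apply Lemma~\ref{lem:rank} of Appendix~\ref{app:rank} to $\Sigma$ and the three blocks $u,v,M$. It expresses $\Sigma$ as a convex combination of operators $\ket{Y}\!\bra{Y}$, where each $Y=(0,u,v,M)$ has
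\begin{equation}
\begin{gathered}
\|u\|^2=p_{01},\qquad\|v\|^2=p_{10},\\
\|M\|_2^2=p_{11}-\|M_0\|_2^2 .
\end{gathered}
\end{equation}
Thus $\rho$ is a mixture of the states $\rho_Y=\ket{E}\!\bra{E}+\ket{Y}\!\bra{Y}$.

Define a linear map on two copies by
\begin{equation}
P(X\otimes X')=\tfrac12\bigl(zM'+z'M-vu'^T-v'u^T\bigr),
\end{equation}
and take $R=P^\dagger P$. Since $PF=P$, Lemma~\ref{lem:quartic} applies. The images of $E\otimes E$, $E\otimes Y$ and $Y\otimes Y$ are $\sqrt{p_{00}}M_0$, $\frac12\sqrt{p_{00}}M$ and $-vu^T$. Therefore
\begin{equation}
Q(\rho_Y)=p_{00}\|M_0\|_2^2+\tfrac12p_{00}\|M\|_2^2+p_{01}p_{10}\ge J .
\end{equation}
Each $\rho_Y$, and hence $\rho$, is a mixture of pure states $X=(z,u,v,M)$ with $\|zM-vu^T\|_2^2\ge J$. The entries of $zM-vu^T$ are distinct minors of $X$ that contain row zero. So $q_\Pi(X)\ge J$ for $\Pi=\ket{0}\!\bra{0}$, and Eq.~\eqref{eq:qbound} completes the proof.
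\end{proof}

\subsection{Extremality of W states}

\begin{theorem}[Worst case for weak resources]\label{thm:W}
Let $t_A,t_B\in(0,1/6]$. Every pure resource with $\|\rho_{A'}\|\le1-t_A$ and $\|\rho_{B'}\|\le1-t_B$ satisfies
\begin{equation}\label{eq:Wbound}
\nu(\Omega)\le\tfrac12\bigl(1+\sqrt{1-4t_At_B}\bigr).
\end{equation}
Equality holds for the W state \eqref{eq:W} with $\gamma^2=t_A$ and $\beta^2=t_B$. In particular,
\begin{equation}
f(s)=\tfrac12\bigl(1+\sqrt{1-4(1-s)^2}\bigr),\qquad\tfrac56\le s\le1 .
\end{equation}
\end{theorem}

\begin{proof}
Put $\tau=\min(t_A,t_B)$ and $m=p_{11}$, and note that $t_At_B\le\tau/6\le1/36$. The marginal conditions give
\begin{equation}\label{eq:weights}
p_{10}\ge t_A-m,\qquad p_{01}\ge t_B-m .
\end{equation}
In each of four cases we show that the argument of $\omega$ in Lemma~\ref{lem:overlap} or Lemma~\ref{lem:projector} is at least $t_At_B$.

\emph{Case 1: $p_{00}\ge2/3$.} We have
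\begin{equation}
p_{01}p_{10}\ge t_At_B-m(t_A+t_B).
\end{equation}
For $m\le\tau$ this follows from Eq.~\eqref{eq:weights}, and for $m>\tau$ the right side is negative. Since $p_{00}/2\ge1/3\ge t_A+t_B$, we get $J\ge t_At_B$.

\emph{Case 2: $1/3\le p_{00}<2/3$.} If $m\ge\tau$, then $J\ge p_{00}m/2\ge\tau/6$. Otherwise $p_{01}$ and $p_{10}$ are both at least $b=\tau-m>0$, so
\begin{equation}
\begin{aligned}
p_{01}p_{10}&\ge b\,(p_{01}+p_{10}-b)\\
&=b\,(1-p_{00}-\tau)\ge b/6 .
\end{aligned}
\end{equation}
Hence $J\ge b/6+m/6=\tau/6$.

In the remaining cases we use only that both marginal norms are at most $1-\tau$. Exchanging the parties if necessary, we may assume $\|\rho_{A'}\|\ge\|\rho_{B'}\|$.

\emph{Case 3: $p_{00}<1/3$ and $\|\rho_{A'}\|\ge2/3$.} In Lemma~\ref{lem:projector}, let $\Pi$ project onto the top eigenvector of $\rho_{A'}$, so that $2/3\le T\le1-\tau$. Every expectation value of $\sigma$ in a unit vector is a product overlap of $\rho$. Thus $\|\sigma\|\le p_{00}<1/3$ and $\Tr\sigma\sigma'\le(1-T)/3$. It follows that
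\begin{equation}
\tfrac12\bigl[T(1-T)-\Tr\sigma\sigma'\bigr]\ge\tfrac12(1-T)\bigl(T-\tfrac13\bigr)\ge\frac\tau6 .
\end{equation}

\emph{Case 4: $p_{00}<1/3$ and $\|\rho_{A'}\|<2/3$.} Add eigenvalues of $\rho_{A'}$ in decreasing order until their sum $T$ first reaches $1/3$. Then $T\in[1/3,2/3]$, so $T(1-T)\ge2/9$. Let $\Pi$ project onto the corresponding eigenvectors. From $\|\sigma-\sigma'\|_2^2\ge0$ we get
\begin{equation}
\Tr\sigma\sigma'\le\tfrac14\Tr\rho_{B'}^2\le\tfrac14\|\rho_{B'}\|\le\tfrac16 .
\end{equation}
The argument in Lemma~\ref{lem:projector} is at least $\frac12(\frac29-\frac16)=\frac1{36}$. This proves Eq.~\eqref{eq:Wbound}.

For the W state, every normalized branch has the form $x\alpha\ket{00}+y(\beta\ket{01}+\gamma\ket{10})$, with $\lambda_{\max}=\omega(|y|^4\beta^2\gamma^2)$. In any decomposition the mean of $|y|^2$ is one, because $\bra{01}\rho\ket{01}=\beta^2$. Some branch has $|y|\le1$, and therefore $\nu(W)\ge\omega(\beta^2\gamma^2)$. The formula for $f$ follows with $t_A=t_B=1-s$; at $s=1$ it is attained by a product state.
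\end{proof}

\subsection{Where extremality fails}

Some restriction on $t_A$ and $t_B$ is necessary. The next example shows that one extra level at Bob's side already breaks the formula for $s<2/3$.

\begin{proposition}[A resource worse than W]\label{prop:qutrit}
For every $t\in(1/3,1/2)$ there is a state in $\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^2$ with $s(\Omega)=1-t$ and $\nu(\Omega)>\omega(t^2)$.
\end{proposition}

\begin{proof}
For small $\epsilon>0$, put $a=1-2t+\epsilon$, $b=t-\epsilon$ and
\begin{equation}
\begin{aligned}
\ket{\Omega}&=\bigl(\sqrt a\ket{00}+\sqrt\epsilon\ket{12}\bigr)\ket{1}_K\\
&\quad+\sqrt b\,\bigl(\ket{01}+\ket{10}\bigr)\ket{0}_K .
\end{aligned}
\end{equation}
The marginals are $\operatorname{diag}(1-t,t)$ and $\operatorname{diag}(1-t,b,\epsilon)$. A normalized branch is
\begin{equation}
X=\begin{pmatrix}x\sqrt a&y\sqrt b&0\\y\sqrt b&0&x\sqrt\epsilon\end{pmatrix},
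\end{equation}
where $\eta=|y|^2$ and $\chi=|x|^2$ are related by $\chi=(1-2b\eta)/(a+\epsilon)$. It has $\lambda_{\max}=\omega(q(\eta))$ with
\begin{equation}
q(\eta)=\det XX^\dagger=b^2\eta^2+\epsilon\chi(a\chi+b\eta).
\end{equation}
This quadratic in $\eta$ is convex, since its leading coefficient is $b^2+2\epsilon b^2(a-\epsilon)/(a+\epsilon)^2>0$. Moreover,
\begin{equation}
q(0)=\frac{\epsilon a}{(a+\epsilon)^2},\qquad q(1)=t^2-\epsilon(3t-1-\epsilon).
\end{equation}
Both values are below $t^2$ for small $\epsilon$, so $q<t^2$ on $[0,1]$. In every decomposition the mean of $\eta$ is one, and some branch has $\eta\le1$.
\end{proof}

\section{Resource Costs}

Lemma~\ref{lem:criteria} turns the preceding theorems into statements about how much entanglement the Bank must supply.

\paragraph{Repairing a qubit link.}
Take $c=\cos^2\theta$ and $D=2$. Since $1/(2c)=(1+\tan^2\theta)/2$, the inequality $c\,\omega(q)\le1/2$ is equivalent to $4q\ge1-\tan^4\theta$. Equation~\eqref{eq:up1} and Theorem~\ref{thm:W} then give the following.

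\begin{corollary}[Universal feasibility regions]\label{cor:link}
In the Bank-measures model, for pure resources of any dimensions:
\begin{enumerate}
\item A Bell pair can be restored whenever $s(\Omega)\le1/(8\cos^4\theta)$. In particular, $s(\Omega)\le1/8$ suffices for every $\theta$.
\item Fix $t_A,t_B\in(0,1/6]$. A Bell pair can be restored with every resource obeying $\|\rho_{A'}\|\le1-t_A$ and $\|\rho_{B'}\|\le1-t_B$ if and only if
\begin{equation}
4t_At_B\ge1-\tan^4\theta .
\end{equation}
\end{enumerate}
\end{corollary}

Suppose that $\tan^4\theta\ge8/9$, and measure the strength of a resource by $1-s(\Omega)$. The least strength that guarantees restoration is exactly
\begin{equation}
t^{\rm meas}=\frac{\sqrt{1-\tan^4\theta}}2,\qquad t^{\rm trans}=\frac{1-\tan^2\theta}2
\end{equation}
in the two models. As the link becomes perfect, $t^{\rm meas}\sim\sqrt{t^{\rm trans}}$. The penalty for measuring is thus a square root, and larger registers cannot make it worse.

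\paragraph{Number of Bell pairs.}
Let $h=-\log_2s(\Omega)$ and $h_0=-\log_2c$. The less favorable direction of transfer yields $\lfloor h_0+h\rfloor$ Bell pairs. Measurement yields $\lfloor h_0+h-\Lambda\rfloor$, where the loss is $\Lambda=\log_2[\nu(\Omega)/s(\Omega)]$.

\begin{corollary}[Optimal one-shot yield]\label{cor:yield}
Every pure resource satisfies
\begin{equation}\label{eq:loss}
\Lambda\le\log_2\Bigl[\frac6\pi\ln\bigl(1+2^{h+1}\bigr)\Bigr]\le\log_2(h+2)+\tfrac12 .
\end{equation}
As $h\to\infty$, the infimum of $-\log_2\nu$ over resources whose two marginal min-entropies are at least $h$ is
\begin{equation}
h-\log_2(h\ln2)+O\Bigl(\frac{\log h}h\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
The first claim is Eq.~\eqref{eq:up2}, together with $1+2^{h+1}\le2^{h+2}$ and $(6/\pi)\ln2<\sqrt2$. The second follows by taking logarithms in Theorem~\ref{thm:sharp}.
\end{proof}

Since $2^h\le\min(d_{A'},d_{B'})$, we have $1+2^{h+1}\le2(d_{A'}+d_{B'})$. As $6/\pi<2$, the first bound in Eq.~\eqref{eq:loss} is always more than one bit smaller than the correction in Eq.~\eqref{eq:vrana}. At fixed $h$, the improvement grows without limit with the dimensions.

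\section{Conclusion}

We bounded the Bank-measures minimax value of every pure resource in terms of the largest eigenvalues of two marginals, with no reference to dimension. The bounds are sharp in two regimes.
\begin{enumerate}
\item For strong resources, the worst-case cost of measuring instead of transferring is $\log_2(h\ln2)+o(1)$ bits of min-entropy. GHZ-type states with nonorthogonal Bank states incur this cost (Theorem~\ref{thm:sharp} and Corollary~\ref{cor:yield}).
\item For $s\ge5/6$, three-qubit W states are exactly the worst resources. The criterion that Kumar and Iyer found for them is sufficient for all others (Theorem~\ref{thm:W} and Corollary~\ref{cor:link}).
\end{enumerate}

\section{Further Extensions}

\subsection{The intermediate range}
The identity $f(s)=\omega((1-s)^2)$ holds for $s\ge5/6$ and fails for $1/2<s<2/3$. We have not settled it for $2/3\le s<5/6$, and we do not know $f$ exactly below that range.

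\subsection{Communication to the Bank}
Our guarantees remain valid if all three parties may use LOCC. Our converses are proved only for the Bank-measures model. Messages to the helper can increase the yield \cite{gourspekkens}, and it remains open whether they can remove the logarithmic loss.

\subsection{Explicit measurements}
Theorem~\ref{thm:upper} shows that a suitable measurement exists, and at most $d_K^2$ outcomes are needed. The proof is by separation and does not supply an efficient algorithm for finding it.

\appendix

\section{Gaussian moments}\label{app:moments}

We prove Eq.~\eqref{eq:moments}. It is a form of the noncommutative Khintchine inequality \cite{ht,buchholz}, and we follow the known proof by integration by parts \cite{tropp2018}. Let $N_p=\Ex\Tr[(GG^\dagger)^p]$, so that $N_1=\Tr\rho=1$. For $p\ge2$, expand the first factor $G$ and use the identity $\Ex[g_k\Psi]=\Ex[\partial\Psi/\partial\bar g_k]$, valid for polynomials $\Psi$. This gives
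\begin{equation}
N_p=\sum_{j=0}^{p-1}\Ex\sum_k\Tr\bigl[X_k(G^\dagger G)^jX_k^\dagger(GG^\dagger)^{p-1-j}\bigr].
\end{equation}
Let $\{\ket{a}\}$ and $\{\ket{b}\}$ be orthonormal eigenbases of $GG^\dagger$ and $G^\dagger G$, with eigenvalues $x_a$ and $y_b$. The sum over $k$ equals
\begin{equation}
\sum_{a,b}w_{ab}\,x_a^{p-1-j}y_b^j,\qquad w_{ab}=\sum_k|\bra{a}X_k\ket{b}|^2 .
\end{equation}
By Eq.~\eqref{eq:marginals}, every row sum and column sum of $(w_{ab})$ is at most $s$. The arithmetic--geometric mean inequality gives
\begin{equation}
x^{p-1-j}y^j\le\frac{p-1-j}{p-1}\,x^{p-1}+\frac j{p-1}\,y^{p-1}.
\end{equation}
Since $GG^\dagger$ and $G^\dagger G$ have the same nonzero eigenvalues, the sum over $k$ is at most $s\Tr[(GG^\dagger)^{p-1}]$. Hence $N_p\le ps\,N_{p-1}$, and induction yields $N_p\le p!\,s^{p-1}$.

\section{A log-concave estimate}\label{app:logconcave}

We use three published facts.
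\begin{enumerate}
\item A surjective linear image of a random vector with a log-concave density has a log-concave density \cite{prekopa}.
\item A real random variable $V$ with a log-concave density satisfies $\mathbb P(V\le\Ex V)\ge1/e$. This is Gr\"unbaum's inequality in the form given in Ref.~\cite{lovasz}.
\item A log-concave probability density $\varphi$ on $\mathbb R^n$ with mean $x_0$ satisfies $\sup\varphi\le e^n\varphi(x_0)$ \cite{fradelizi}.
\end{enumerate}

\begin{lemma}\label{lem:logconcave}
Let $\xi_1,\dots,\xi_r$ be independent exponential variables with mean one. Let $U=\sum_ka_k\xi_k$ and $V=\sum_k\ell_k\xi_k$, where $a_k\ge0$, $\sum_ka_k=1$ and $\sum_k\ell_k=0$. For $p\ge2$,
\begin{equation}
\Ex\bigl[U^p\mathbf 1_{V\le0}\bigr]\ge\frac1{4e^3p^2}.
\end{equation}
\end{lemma}

\begin{proof}
If all $\ell_k$ vanish, the left side is $\Ex U^p\ge1$. Otherwise $(a_k)$ and $(\ell_k)$ are linearly independent. By the first fact, $(U,V)$ has a log-concave density $\varphi$ on $\mathbb R^2$, with mean $x_0=(1,0)$. By the second, the quadrant $\mathcal Q=\{(u,v):u\ge0,\ v\le0\}$ has probability at least $1/e$. By the third, for $0<\epsilon<1$ and every $x$,
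\begin{equation}
\varphi\bigl((1-\epsilon)x_0+\epsilon x\bigr)\ge\varphi(x_0)^{1-\epsilon}\varphi(x)^\epsilon\ge e^{-2}\varphi(x).
\end{equation}
The map $x\mapsto(1-\epsilon)x_0+\epsilon x$ has Jacobian $\epsilon^2$ and sends $\mathcal Q$ onto $\{u\ge1-\epsilon,\ v\le0\}$. Integrating over $\mathcal Q$ gives
\begin{equation}
\mathbb P(U\ge1-\epsilon,\ V\le0)\ge\epsilon^2/e^3 .
\end{equation}
Take $\epsilon=1/p$ and use $(1-1/p)^p\ge1/4$.
\end{proof}

\section{Rank reduction}\label{app:rank}

The following is a special case of the standard rank bound for extreme points of semidefinite programs \cite{pataki}, stated over the complex numbers.

\begin{lemma}\label{lem:rank}
Let $\Pi_1,\Pi_2,\Pi_3$ be orthogonal projectors that sum to the identity on a finite-dimensional space. Every $\Sigma\ge0$ is a convex combination of operators $\ket{Y}\!\bra{Y}$ with $\bra{Y}\Pi_i\ket{Y}=\Tr\Pi_i\Sigma$ for $i=1,2,3$.
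\end{lemma}

\begin{proof}
The operators $\Sigma'\ge0$ with $\Tr\Pi_i\Sigma'=\Tr\Pi_i\Sigma$ for all $i$ form a compact convex set. If $\Sigma'$ has rank at least two, the Hermitian operators on its support form a real space of dimension at least four. Some nonzero $\Delta$ among them has $\Tr\Pi_i\Delta=0$ for all three $i$. Both $\Sigma'\pm\epsilon\Delta$ lie in the set for small $\epsilon$. Every extreme point therefore has rank at most one.
\end{proof}

\end{document}
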